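# Sharp local volume comparison for $\sigma_k$-curvature: unstable Einstein metrics and weak neighbourhoods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrade, Cruz and Silva Santos proved that $\sigma_2(g)\ge\sigma_2(\bar g)$ implies $V(g)\le V(\bar g)$ when $g$ is $C^2$-close to a strictly stable positive Einstein metric $\bar g$. We weaken both hypotheses, for every $\sigma_k$. Strict stability is replaced by a condition that is necessary and sufficient, apart from one borderline eigenvalue, and that some unstable metrics satisfy. For admissible metrics, $C^2$-closeness is replaced by $C^0$-closeness, or by Gromov–Hausdorff closeness under an arbitrary lower Ricci bound. We also bound the volume deficit from below, with the optimal constant.

## 1. Introduction

Manifolds are closed and connected, of dimension $n\ge3$. Throughout, $(M,\bar g)$ is an Einstein manifold scaled so that $\mathrm{Ric}_{\bar g}=(n-1)\bar g$. We write $V(g)$ for volume and put $\bar V=V(\bar g)$.

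Let $\sigma_k(g)$ be the $k$-th elementary symmetric function of the eigenvalues of the Schouten tensor
$$A_g=\frac1{n-2}\Big(\mathrm{Ric}_g-\frac{R_g}{2(n-1)}g\Big).$$
A metric is *$k$-admissible* if $\sigma_1,\dots,\sigma_k>0$. Let $\mathcal M_k$ be the class of smooth $k$-admissible metrics with
$$\sigma_k(g)\ge\sigma_k(\bar g)=2^{-k}\tbinom nk .$$
Thus $\mathcal M_1$ is defined by $R_g\ge n(n-1)$, and $\mathcal M_2$ by $\sigma_2(g)\ge\sigma_2(\bar g)$ and $R_g>0$. Admissibility is automatic for metrics $C^2$-close to $\bar g$.

We use $\Delta=\operatorname{tr}\nabla^2$, and curvature acts on symmetric 2-tensors with the sign convention $\mathrm{Rm}(g)=\mathrm{Ric}$. The Einstein operator of $\bar g$ is $L=-\Delta-2\mathrm{Rm}$. Let $\Sigma$ be its spectrum on transverse-traceless (TT) tensors. The metric $\bar g$ is *strictly stable* if $\Sigma\subset(0,\infty)$.

### Previous results

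Suppose that $\bar g$ is strictly stable and that $g\in\mathcal M_k$ is $C^2$-close to $\bar g$. Then $V(g)\le\bar V$, with equality only if $g$ is isometric to $\bar g$. This is due to Yuan [Y] for $k=1$, and the other cases follow from that one by Maclaurin's inequality. For $k=2$ it is Theorem B of Andrade–Cruz–Silva Santos [ACS], proved independently by Chen–Fang–He–Zhong [CFHZ]. The latter authors show by example that stability cannot simply be dropped. Chen–Shan–Ye [CSY] compare total $\sigma_l$-curvatures, again near strictly stable metrics.

More is known when the model is the round sphere. Jiang–Li–Wang [JLW] proved Bray's conjecture: for some $\delta_n>0$, the conditions $R_g\ge n(n-1)$ and $\mathrm{Ric}_g\ge(1-\delta_n)(n-1)g$ imply $V(g)\le V(\mathbb S^n)$. See also [FY] for the equality case. Other global comparisons with the sphere are due to Gursky–Viaclovsky [GV] for $n=3,4$, to Kwong [Kw], and to Lai [La] for $k>n/2$. In dimension four, the Chern–Gauss–Bonnet formula gives global $\sigma_2$ comparisons for special models. Wu [Wu] proves sharp $\sigma_2$ inequalities within the conformal class of a positive Einstein metric.

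### New results

Put
$$a=a_k=\frac{(n-2)^2}{2(k-1)}\quad(2\le k\le n),\qquad a_1=\infty .$$
For $k=2$ this number is already visible in the second variation formula of [CFHZ], which involves the operator $L(L+a_2)$.

Let $N$ be the kernel of $L$ on TT tensors. Lyapunov–Schmidt reduction of the Einstein–Hilbert functional gives a smooth function $F$ near $0\in N$ with $F(0)=0$; it is defined in (3.2). It vanishes identically if $N=0$, and more generally in the integrable case. Our hypothesis is
$$\Sigma\cap[-a_k,0)=\emptyset\qquad\text{and}\qquad F\le0\text{ near }0.\tag{$*_k$}$$
In particular, $(*_k)$ holds if $\Sigma\cap[-a_k,0]=\emptyset$.

If $\Sigma$ has negative elements, let $-b$ be the largest of them and set $\rho=a_k/b$. Otherwise set $\rho=0$. Under $(*_k)$ we have $\rho<1$, and we define
$$\kappa_*=\frac{1-\rho}{2(n-1)} .$$

**Theorem 1.** *Let $1\le k\le n$ and assume $(*_k)$. For every $\kappa\in(0,\kappa_*)$ and $\Lambda\ge0$ there is $\varepsilon>0$ with the following property. Let $(M',g)$ be an $n$-manifold with $g\in\mathcal M_k$, and suppose that either*

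*(a) $M'=M$ and $\|g-\bar g\|_{C^0}<\varepsilon$, or*

*(b) $\mathrm{Ric}_g\ge-\Lambda g$ and $d_{GH}\big((M',g),(M,\bar g)\big)<\varepsilon$.*

*Then*
$$\bar V-V(g)\ \ge\ \kappa\int_{M'}\min\{R_g-n(n-1),\,1\}\,dV_g\ \ge\ 0.\tag{1.1}$$
*If $V(g)=\bar V$, then $\mathrm{Ric}_g=(n-1)g$. If in addition $N=0$, then $g$ is isometric to $\bar g$.*

When $2k\ge n$, admissible metrics have $\mathrm{Ric}\ge0$ by [GVW]. In that range, Gromov–Hausdorff closeness alone therefore suffices.

**Theorem 2 (sharpness).**

1. *Suppose that $\Sigma\cap(-a_k,0)\neq\emptyset$, or that $F$ takes positive values arbitrarily near $0$. Then for every $j$, every $C^j$-neighbourhood of $\bar g$ contains a metric $g\in\mathcal M_k$ with $V(g)>\bar V$.*
2. *Assume $(*_k)$ and let $\kappa>\kappa_*$. Then (1.1) fails for some $g\in\mathcal M_k$ in every $C^j$-neighbourhood of $\bar g$.*
3. *If $2k<n$, there are metrics $g_i\in\mathcal M_k$ on $\mathbb S^n$ with $V(g_i)>V(\mathbb S^n)$ that converge to the round metric both in the Gromov–Hausdorff sense and in $L^p$ for every $p<\infty$.*

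Consequently, if $-a_k\notin\Sigma$, condition $(*_k)$ is equivalent to volume comparison in some $C^j$-neighbourhood. It is also equivalent to volume comparison in the neighbourhoods (a), and in the neighbourhoods (b). For $k=1$ there is no excluded eigenvalue. For $k\ge2$ we do not settle the borderline case $-a_k\in\Sigma$.

**Corollary 3.** *Let $\bar g$ be the product Einstein metric on $\mathbb S^{n_1}\times\mathbb S^{n_2}$, where $n_1,n_2\ge2$ and $n=n_1+n_2$. This metric is unstable. If $n\le4k-2$, Theorem 1 applies to it, with $N=0$. If $n>4k-2$, the $\sigma_k$ volume comparison fails in every $C^j$-neighbourhood.*

For example, the $\sigma_2$ comparison holds in a $C^0$-neighbourhood of $\mathbb S^2\times\mathbb S^3$, $\mathbb S^2\times\mathbb S^4$ and $\mathbb S^3\times\mathbb S^3$, where the scalar curvature comparison is false.

Theorem 1(a) contains the positive Einstein volume comparisons of [ACS], [CFHZ] and [Y]. Theorem 1(b) contains Bray's conjecture. Indeed, if $\mathrm{Ric}\ge(1-\delta)(n-1)g$ and $V\ge V(\mathbb S^n)$ with $\delta$ small, then the manifold is Gromov–Hausdorff close to $\mathbb S^n$ by Colding [C1]. Thus (b) extends the theorem of [JLW] from the sphere to every Einstein model for which the local scalar curvature comparison is true.

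### Method

As in Bamler's work on $C^0$ limits [Ba], we smooth $g$ by Ricci flow for a short time $\tau$. The flow decreases volume, which is the unfavourable direction, and we cannot assume that it preserves $\mathcal M_k$. We control both effects by one number,
$$m=\int\big(R-n(n-1)\big)\,dV\quad\text{at time }\tau .$$
Using Perelman's conjugate heat equation [P], we show that the volume lost is at most $2\tau m$. We then write the $\sigma_k$ condition as a family of inequalities that are linear in the Ricci tensor, and test them against unstable modes transported back to time $0$. This bounds the unstable part of the Ricci tensor at time $\tau$ with an asymptotically sharp constant.

For any metric $g$ we write
$$S=\mathrm{Ric}_g-(n-1)g,\qquad s=\operatorname{tr}_gS=R_g-n(n-1).$$
Unlabelled norms $\|\cdot\|$ and pairings $(\cdot,\cdot)$ are those of $L^2$.

## 2. A pointwise inequality

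Put $P_k=\sigma_k(g)/\sigma_k(\bar g)$, and let $\mathring S$ be the trace-free part of $S$. Then
$$2A_g=\Big(1+\frac s{n(n-1)}\Big)g+\frac2{n-2}\mathring S .$$
For a trace-free symmetric matrix $Z$ and $c$ near $1$,
$$\tbinom nk^{-1}\sigma_k(cI+Z)=c^k-\tbinom k2\frac{c^{k-2}|Z|^2}{n(n-1)}+O(|Z|^3).$$
Hence, as $S\to0$, and with $1/a_1=0$,
$$P_k=1+\frac k{n(n-1)}\Big(s-\frac{|S|^2}a\Big)+O(s^2+|S|^3).\tag{2.1}$$
By Maclaurin's inequality, $s\ge0$ for every metric in $\mathcal M_k$.

**Lemma 2.1.** *Let $k\ge2$ and $a'>a$. There is $\theta=\theta(n,k,a')>0$ such that every $g\in\mathcal M_k$ satisfies, at every point,*
$$a's\ge2\langle S,T\rangle-|T|^2\qquad\text{for all symmetric }T\text{ with }|T|\le\theta .$$

*Proof.* For small $|S|$, (2.1) and $P_k\ge1$ give $s(1+Cs)\ge(a^{-1}-C|S|)|S|^2$. So we can choose $\theta$ such that $a's\ge|S|^2$ whenever $|S|\le2\theta$. This proves the lemma when $|S|\le2\theta$.

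The set of matrices $S$ allowed by the definition of $\mathcal M_k$ contains $0$. It is convex, because $A_g$ is affine in $S$ and $\sigma_k^{1/k}$ is concave on the convex cone of $k$-admissible matrices [CNS]. If $|S|>2\theta$, we may therefore apply the preceding bound to $2\theta S/|S|$. This gives $a's\ge2\theta|S|\ge2\langle S,T\rangle$. ∎

## 3. The Einstein–Hilbert functional near $\bar g$

Define
$$\mathcal E(g)=\int_M\big(R_g-(n-1)(n-2)\big)dV_g=\int_Ms\,dV_g+2(n-1)V(g).\tag{3.1}$$
Its gradient $G(g)$ with respect to the fixed inner product of $L^2(\bar g)$ is given by
$$(G(g),h)=-\int_M\big\langle S-\tfrac s2g,h\big\rangle_g\,dV_g .$$
We have $G(\bar g)=0$. The linearization $J=DG_{\bar g}$ is formally self-adjoint and annihilates Lie derivatives of $\bar g$. Its image therefore lies in $\mathcal K=\ker\operatorname{div}_{\bar g}$. On TT tensors the linearization of $S$ is $\frac12L$, so $J=-\frac12L$ there. See [Be] for the standard variation formulas and decompositions.

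### The reduction

For a function $\varphi$ put
$$B\varphi=(\Delta\varphi+(n-1)\varphi)\bar g-\nabla^2\varphi .$$
This tensor is divergence-free and orthogonal to TT tensors. Its trace is $(n-1)(\Delta+n)\varphi$. Let $\mathcal W$ be the image of $B$.

By the Lichnerowicz–Obata theorem, the nonzero eigenvalues of $-\Delta$ are at least $n$. Moreover, every $\psi\in\ker(\Delta+n)$ satisfies $\nabla^2\psi=-\psi\bar g$, and this kernel is trivial unless $(M,\bar g)$ is the round sphere. Hence $\operatorname{tr}h\perp\ker(\Delta+n)$ for all $h\in\mathcal K$.

Solving $(n-1)(\Delta+n)\varphi=\operatorname{tr}h$ now gives an orthogonal splitting $\mathcal K=\mathrm{TT}\oplus\mathcal W$. It also shows that $\operatorname{tr}:\mathcal W\to\ker(\Delta+n)^\perp$ is an isomorphism in every Sobolev norm $H^j$, $j\ge0$. In particular, each $w\in\mathcal W$ equals $B\varphi$ for some $\varphi$ with $\|\varphi\|_{H^2}\le C\|w\|$.

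By self-adjointness, $J$ preserves $\mathcal W$. The linearization of scalar curvature gives
$$\operatorname{tr}Jw=-\tfrac{n-2}2(\Delta+n-1)\operatorname{tr}w\qquad(w\in\mathcal W),$$
and $\Delta+n-1$ is invertible. Let $\mathcal K'=\mathcal K\cap N^\perp$. It follows that
$$J:\mathcal K'\cap H^{j+2}\to\mathcal K'\cap H^j$$
is an isomorphism for all $j\ge0$. Let $\Pi$ be the $L^2$-orthogonal projection onto $\mathcal K'$. It is bounded on each $H^j$.

Fix an integer $\ell>n/2+2$. By the implicit function theorem, for each small $z\in N$ there is a unique small $\zeta(z)\in\mathcal K'\cap H^{\ell+2}$ such that $g_z=\bar g+z+\zeta(z)$ satisfies $\Pi G(g_z)=0$. This is the usual reduction for Einstein deformations; compare [Ko]. Set
$$F(z)=\mathcal E(g_z)-\mathcal E(\bar g).\tag{3.2}$$
By uniqueness, the germ of $F$ does not depend on $\ell$.

The gradient $\nabla F(z)$ is the $N$-component of $G(g_z)$. Since $Jz=0$, both $\zeta(z)$ and $G(g_z)$ are $O(|z|^2)$. Therefore
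$$F(z)=O(|z|^3).\tag{3.3}$$
In the integrable case, where every $g_z$ satisfies $S=0$, we have $F\equiv0$.

### An upper bound for $\mathcal E$

We use the slice theorem [E] in the following standard form. If smooth metrics $\gamma_i$ converge smoothly to $\bar g$, then for large $i$, after pulling back by diffeomorphisms,
$$\gamma_i-\bar g\in\mathcal K,\qquad\gamma_i\to\bar g\ \text{ in }H^{\ell+2}\subset C^2.\tag{3.4}$$
To obtain this form, apply the implicit function theorem to $\operatorname{div}_{\bar g}((\exp X)^*\gamma)=0$, with $X$ orthogonal to the Killing fields. The equation is elliptic in $X$, so the diffeomorphisms are smooth.

Let $U$ be the finite-dimensional span of the TT eigentensors of $L$ with negative eigenvalue.

**Lemma 3.1.** *Assume $F\le0$ near $0$, and let $\gamma_i$ satisfy (3.4). Write $S_i,s_i$ for the quantities $S,s$ of $\gamma_i$. Let $T_i$ be the $L^2(\gamma_i)$-orthogonal projection of $S_i$ onto $U$. Then*
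$$\mathcal E(\gamma_i)-\mathcal E(\bar g)\le\frac1b\|T_i\|^2+C\|s_i\|^2+o(1)\|S_i\|^2 ,$$
*where $C=C(\bar g)$ and the first term is omitted if $U=0$. If $N=0$, then for large $i$, $S_i=0$ implies $\gamma_i=\bar g$.*

*Proof.* We drop the index $i$. The $L^2$ norms of $\gamma$ and $\bar g$ differ by a factor $1+o(1)$, so we may use the latter.

Write $\gamma=g_z+q$ with $z\in N$ and $q\in\mathcal K'$. Both $z$ and $q$ tend to zero. Along the segment from $g_z$ to $\gamma$, the coefficients of the second order operator $DG$ converge uniformly to those of $J$. Thus
$$\|G(g_z+tq)-G(g_z)-tJq\|\le o(1)\|q\|_{H^2}\qquad(0\le t\le1).\tag{3.5}$$
Put $y=\Pi G(\gamma)$. Apply $\Pi$ to the tensor in (3.5) with $t=1$. Since $\|G(\gamma)\|\le C\|S\|$ and $J$ is invertible on $\mathcal K'$, we obtain
$$\|q\|_{H^2}\le C\|S\|,\qquad\|Jq-y\|\le o(1)\|S\| .$$
The first bound proves the last assertion of the lemma.

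Next pair (3.5) with $q$ and integrate in $t$. Since $(G(g_z),q)=0$,
$$\mathcal E(\gamma)-\mathcal E(\bar g)=F(z)+\tfrac12(y,J^{-1}y)+o(1)\|S\|^2 .$$
Split $y=y_-+y_++y_{\mathcal W}$ into its negative TT, positive TT and $\mathcal W$ components. Since $J=-L/2$ on TT tensors,
$$\tfrac12(y,J^{-1}y)\le b^{-1}\|y_-\|^2+C\|y_{\mathcal W}\|^2 .$$

Pointwise, $G(\gamma)=-S+\frac s2\bar g+o(1)|S|$. Elements of $U$ are $\bar g$-trace-free, so
$$\|y_-+T\|\le o(1)\|S\| .$$

Finally, write $y_{\mathcal W}=B\varphi$ with $\|\varphi\|_{H^2}\le C\|y_{\mathcal W}\|$, and put $\psi=\Delta_{\bar g}\varphi+(n-1)\varphi$. In $L^2$, the tensor $B\varphi$ differs from $\psi\gamma-\nabla^2_\gamma\varphi$ by $o(1)\|\varphi\|_{H^2}$. By the Bianchi identity, $S-\frac s2\gamma$ is $\gamma$-divergence-free, so it is $L^2(\gamma)$-orthogonal to $\nabla_\gamma^2\varphi$. Its trace is $(1-\frac n2)s$. Therefore
$$\|y_{\mathcal W}\|^2=(G(\gamma),B\varphi)\le\big(C\|s\|+o(1)\|S\|\big)\|y_{\mathcal W}\| .$$
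These estimates and $F(z)\le0$ prove the lemma. ∎

## 4. Estimates along the Ricci flow

We use the normalized flow
$$\partial_tg=-2S.\tag{4.1}$$
It is obtained from a Ricci flow $\tilde g$ by setting
$$g(t)=e^{2(n-1)t}\,\tilde g\Big(\frac{1-e^{-2(n-1)t}}{2(n-1)}\Big).$$
The metric $\bar g$ is a stationary solution. The constants in the next proposition do not depend on the curvature at time $0$.

**Proposition 4.1.** *There are constants $\alpha,C>0$, depending only on $n$, with the following property. Let $g(t)$, $0\le t\le\tau$, be a smooth solution of (4.1), where $0<\tau\le\alpha$. Suppose that $s\ge0$ at $t=0$ and that $|\mathrm{Rm}|\le\alpha/t$ for $t>0$. Then $s\ge0$ for all $t$. Put $m=\int s\,dV_{g(\tau)}$.*

*(i) We have*
$$V(g(0))-V(g(\tau))\le2\tau m,\qquad\int\min\{s,1\}\,dV_{g(0)}\le(1+2\tau)m .$$

*(ii) We have $\tau\|S(\tau)\|^2\le m$. If $m=0$, then $S\equiv0$ on $[0,\tau]$.*

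*(iii) There is a positive measure $\nu_0$ with $\int s(0)\,d\nu_0\le m$ such that the following holds. For every smooth symmetric 2-tensor $T$ there is a symmetric 2-tensor $T^0$ with*
$$\sup|T^0|\le\sup|T|,\qquad\int|T^0|^2d\nu_0\le\|T\|^2,$$
$$\Big|\int\langle S(0),T^0\rangle\,d\nu_0-(S(\tau),T)\Big|\le C\sup|T|\,\sqrt m\,\big(m+\tau\|\mathrm{Rm}(\tau)\|^2\big)^{1/2}.$$
*Here $T^0$ is measured with $g(0)$, and $T$ with $g(\tau)$.*

*Proof.* All constants in this proof depend only on $n$. We decrease $\alpha\le1/n$ finitely many times. Note that $1\le\alpha/t$ on $(0,\tau]$.

Let $D_t$ be the metric-compatible time derivative. On 2-tensors it is
$$(D_tT)_{ij}=\partial_tT_{ij}+S_i^pT_{pj}+S_j^pT_{ip}.$$
Hamilton's evolution equations [H], rescaled to (4.1), are
$$\partial_t\,dV=-s\,dV,\qquad(\partial_t-\Delta)s=2|S|^2+2(n-1)s,$$
$$(D_t-\Delta)S=2\mathrm{Rm}(S),\qquad(D_t-\Delta)\mathrm{Rm}=\mathrm{Rm}*\mathrm{Rm}-2(n-1)\mathrm{Rm}.$$
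The maximum principle gives $s\ge0$. For small $\alpha$ we also have $s\le1/(2t)$. Shi's estimate [Sh] on $[t/2,t]$ gives $|\nabla\mathrm{Rm}|\le C\alpha t^{-3/2}$.

**Step 1: the weight.** Solve
$$-\partial_tu=\Delta u-su,\qquad u(\tau)=1,$$
backwards in time, and put $d\nu_t=u\,dV_{g(t)}$. For every smooth function $\phi$,
$$\frac d{dt}\int\phi\,d\nu_t=\int(\partial_t-\Delta)\phi\,d\nu_t.\tag{4.2}$$
Since $0\le s\le1/(2t)$, the maximum principle gives
$$(t/\tau)^{1/2}\le u\le1.\tag{4.3}$$

Put $f=\log u$ and $w=|\nabla f|^2$. Bochner's formula gives
$$\begin{aligned}(-\partial_t-\Delta-2\nabla_{\nabla f})w&=-2|\nabla^2f|^2-2(S+\mathrm{Ric})(\nabla f,\nabla f)-2\langle\nabla f,\nabla s\rangle\\&\le C_1\alpha\Big(\frac wt+\frac1{t^2}\Big).\end{aligned}$$
If $2C_1\alpha\le1$, then $2C_1\alpha/t$ is a supersolution. Since $w(\tau)=0$, we get
$$|\nabla f|^2\le2C_1\alpha/t.\tag{4.4}$$

**Step 2: scalar curvature and volume.** Applying (4.2) to $\phi=s$ gives
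$$\int s\,d\nu_t+2\int_t^\tau\!\!\int|S|^2\,d\nu_{t'}\,dt'\le m\qquad(0\le t\le\tau).\tag{4.5}$$
In particular $\int s\,d\nu_0\le m$, and $m=0$ forces $S\equiv0$. By (4.3) and (4.5),
$$V(g(0))-V(g(\tau))=\int_0^\tau\!\!\int s\,dV\,dt\le m\int_0^\tau(\tau/t)^{1/2}dt=2\tau m .$$
By (4.2), $\nu_0$ has total mass $V(g(\tau))$. Hence $\int(1-u)\,dV_{g(0)}\le2\tau m$. Since $\min\{s,1\}\le su+(1-u)$, assertion (i) follows.

**Step 3: the Ricci tensor.** By (4.2), for small $\alpha$,
$$\frac d{dt}\Big(t\int|S|^2d\nu_t\Big)\le2\int|S|^2d\nu_t-2t\int|\nabla S|^2d\nu_t .$$
Integrating and using (4.5), we obtain
$$\tau\|S(\tau)\|^2+2\int_0^\tau t\int|\nabla S|^2d\nu_t\,dt\le m.\tag{4.6}$$
This completes the proof of (ii).

**Step 4: the full curvature tensor.** By the second Bianchi identity, $\Delta\mathrm{Rm}$ is a linear combination of components of $\nabla^2\mathrm{Ric}=\nabla^2S$, plus terms $\mathrm{Rm}*\mathrm{Rm}$. Pair this identity with $u\,\mathrm{Rm}$ and integrate by parts once:
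$$\int|\nabla\mathrm{Rm}|^2d\nu_t\le C\int\Big(|\nabla S||\nabla\mathrm{Rm}|+|\nabla f||\mathrm{Rm}|\big(|\nabla S|+|\nabla\mathrm{Rm}|\big)+|\mathrm{Rm}|^3\Big)d\nu_t .$$
Young's inequality, (4.4) and $|\mathrm{Rm}|\le\alpha/t$ then give
$$t\int|\nabla\mathrm{Rm}|^2d\nu_t\le Ct\int|\nabla S|^2d\nu_t+C\alpha\int|\mathrm{Rm}|^2d\nu_t .$$
Combine this with (4.2) and the evolution equation of $\mathrm{Rm}$. For small $\alpha$,
$$\begin{aligned}\frac d{dt}\Big(t\int|\mathrm{Rm}|^2d\nu_t\Big)&\ge(1-C\alpha)\int|\mathrm{Rm}|^2d\nu_t-2t\int|\nabla\mathrm{Rm}|^2d\nu_t\\&\ge\frac12\int|\mathrm{Rm}|^2d\nu_t-Ct\int|\nabla S|^2d\nu_t .\end{aligned}$$
Integrate over $[0,\tau]$. The boundary term at $0$ vanishes because the flow is smooth there. By (4.6),
$$\int_0^\tau\!\!\int|\mathrm{Rm}|^2d\nu_t\,dt\le2\tau\|\mathrm{Rm}(\tau)\|^2+Cm.\tag{4.7}$$

**Step 5: transport of $T$.** Solve the linear equation
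$$-D_tT=\Delta T+2\nabla_{\nabla f}T$$
backwards from the given value at time $\tau$, and let $T^0=T(0)$. Then
$$(-\partial_t-\Delta-2\nabla_{\nabla f})|T|^2=-2|\nabla T|^2 .$$
The maximum principle gives the bound on $\sup|T^0|$.

For tensors $Y,Z$ of the same type, integration by parts gives
$$\int\langle\nabla Y,\nabla Z\rangle\,d\nu_t=-\int\langle Y,\Delta Z+\nabla_{\nabla f}Z\rangle\,d\nu_t .$$
Together with (4.2), this yields
$$\frac d{dt}\int|T|^2d\nu_t=2\int|\nabla T|^2d\nu_t\ge0,\qquad\frac d{dt}\int\langle S,T\rangle\,d\nu_t=2\int\langle\mathrm{Rm}(S),T\rangle\,d\nu_t .$$
The first identity gives the $L^2$ bound on $T^0$. Integrate the second over $[0,\tau]$ and apply Cauchy–Schwarz, (4.5) and (4.7). This proves (iii). ∎

## 5. Proof of Theorem 1

We use three known results on the unnormalized Ricci flow.

**(R1) $C^0$-stability** (Burkhardt-Guim [BG, §3], building on Simon [Si] and Koch–Lamm [KL]). Let $\tilde h(t)$ be a smooth Ricci flow on $M$. There are $t_0,\varepsilon_0,C_j>0$ with the following property. If $g$ is smooth and $\varepsilon=\|g-\tilde h(0)\|_{C^0}<\varepsilon_0$, then the Ricci–DeTurck flow $\hat g(t)$ from $g$ with background $\tilde h(t)$ exists on $[0,t_0]$, and
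$$|\nabla^j(\hat g(t)-\tilde h(t))|\le C_j\,\varepsilon\,t^{-j/2}\qquad(j\ge0).$$

**(R2) Pseudolocality** (Perelman [P], in the form of Tian–Wang [TW, Proposition 3.1]; see also [W, Theorem 1.2]). For each $\alpha'>0$ there is $\delta=\delta(n,\alpha')>0$ with the following property. Suppose that a Ricci flow on a closed manifold initially satisfies $\mathrm{Ric}\ge-\delta r^{-2}g$ and $\operatorname{Vol}B(x,r)\ge(1-\delta)\omega_nr^n$ for all $x$. Here $\omega_n$ is the volume of the Euclidean unit ball. Then
$$|\mathrm{Rm}|\le\alpha'/t+(\delta r)^{-2}$$
for $0<t\le(\delta r)^2$, as long as the flow exists.

**(R3) Gromov–Hausdorff continuity** (Wang [W, Theorem 1.3]; see also Ma–Wang [MW, Theorem 1.6]). Let $\tilde h(t)$, $0\le t\le t_0$, be a smooth Ricci flow on $M$. Let $(M_i,g_i)$ be $n$-manifolds with a uniform lower Ricci bound that converge to $(M,\tilde h(0))$ in the Gromov–Hausdorff sense. Then for large $i$ the Ricci flow from $g_i$ exists on $[0,t_0]$. For each $t\in(0,t_0]$, its time-$t$ metric converges smoothly to $\tilde h(t)$ after pullback by diffeomorphisms $M\to M_i$.

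Part (a) of the theorem uses only (R1).

**Lemma 5.1.** *Suppose that the manifolds $(M_i,g_i)$ all satisfy (a), or all satisfy (b) with a fixed $\Lambda$, with $\varepsilon=\varepsilon_i\to0$. Then there is $\tau_0\in(0,\alpha]$ such that the following holds for each $\tau\in(0,\tau_0]$. For large $i$, the solution $g_i(t)$ of (4.1) starting at $g_i$ exists on $[0,\tau]$ and satisfies $|\mathrm{Rm}|\le\alpha/t$. Moreover, $g_i(\tau)\to\bar g$ smoothly after pullback by diffeomorphisms.*

*Proof.* Take $\tilde h(t)=(1-2(n-1)t)\bar g$ on a short time interval.

In case (a), the Ricci–DeTurck flow and the Ricci flow differ by diffeomorphisms. So (R1) gives existence, convergence at positive times, and the bound $|\mathrm{Rm}|\le C(1+\varepsilon_i/t)$.

In case (b), (R3) gives existence and convergence. Given $\alpha'>0$, Colding's volume convergence theorem [C2] shows that the hypotheses of (R2) hold for some small fixed $r$ and all large $i$.

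In either case, after passing to (4.1), we have $|\mathrm{Rm}|\le\alpha/(2t)+C'$ for large $i$ on a fixed time interval, with $C'$ independent of $i$. Choose $\tau_0\le\alpha$ in this interval with $C'\tau_0\le\alpha/2$. ∎

*Proof of Theorem 1.* It suffices to show that, for any sequence $g_i\in\mathcal M_k$ as in Lemma 5.1, the conclusions hold for all large $i$.

Fix $\tau\le\tau_0$, to be chosen below independently of $i$. Pull back each flow by a time-independent diffeomorphism so that $\gamma_i=g_i(\tau)$ satisfies (3.4). We use the notation $S_i,s_i,T_i$ of Lemma 3.1, and put
$$m_i=\int s_i\,dV_{\gamma_i}.$$
Then $m_i\ge0$ and $m_i\to0$. Since $s_i\ge0$, and by Proposition 4.1(ii),
$$\|s_i\|^2\le m_i\sup s_i=o(1)\,m_i,\qquad\|S_i\|^2\le m_i/\tau .$$
As $\tau$ is fixed, Lemma 3.1 and (3.1) give
$$m_i+2(n-1)\big(V(\gamma_i)-\bar V\big)\le b^{-1}\|T_i\|^2+o(1)\,m_i,\tag{5.1}$$
where the term containing $T_i$ is absent if $U=0$.

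Suppose $U\ne0$. Then $(*_k)$ forces $k\ge2$. Fix $a'>a$. Since $U$ is finite-dimensional,
$$\sup|T_i|\le C_0\|T_i\|\to0,$$
with $C_0$ depending only on $\bar g$.

Let $T_i^0$ be the tensor given by Proposition 4.1(iii). For large $i$ we have $|T_i^0|\le\theta$, so Lemma 2.1 applies to $g_i$ and $T_i^0$. Integrate that inequality against $\nu_0$. Since $(S_i,T_i)=\|T_i\|^2$, Proposition 4.1(iii) gives
$$a'm_i\ge\|T_i\|^2-C_2\|T_i\|\sqrt{m_i}\,\sqrt{\tau+m_i}.$$
The constant $C_2$ depends only on $\bar g$, and not on $\tau$, because $\|\mathrm{Rm}_{\gamma_i}\|\to\|\mathrm{Rm}_{\bar g}\|$. Solving this quadratic inequality, we find
$$\|T_i\|\le\big(\sqrt{a'}+C_2\sqrt{\tau+m_i}\big)\sqrt{m_i}.\tag{5.2}$$

Put $\rho'=b^{-1}(\sqrt{a'}+C_2\sqrt\tau)^2$ if $U\ne0$, and $\rho'=0$ otherwise. Combining (5.1), (5.2) and Proposition 4.1(i) gives
$$2(n-1)\big(\bar V-V(g_i)\big)\ge\big(1-\rho'-4(n-1)\tau-o(1)\big)m_i .$$
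As $a'\downarrow a$ and $\tau\downarrow0$, we have $\rho'\to\rho$. Since $\kappa<\kappa_*$, we can choose $a'$ and $\tau$ so that
$$1-\rho'-4(n-1)\tau>2(n-1)\kappa(1+2\tau).$$
Then for all large $i$,
$$\bar V-V(g_i)\ge\kappa(1+2\tau)m_i\ge\kappa\int\min\{R_{g_i}-n(n-1),1\}\,dV_{g_i}.$$
This is (1.1).

If $V(g_i)=\bar V$, then $m_i=0$. By Proposition 4.1(ii), $g_i$ satisfies $S=0$ and its flow is stationary, so $g_i=\gamma_i$. If also $N=0$, Lemma 3.1 gives $\gamma_i=\bar g$. ∎

## 6. Proof of Theorem 2

### A conformal correction

Suppose that $\Sigma$ has a nonpositive element. Then $\bar g$ is not the round sphere, which is strictly stable. Hence $\Delta+n$ is invertible.

Given $j$, take $\ell$ so large that $H^{\ell+2}\subset C^j$. By (2.1), the derivative of $v\mapsto P_k(e^{2v}\bar g)$ at $0$ is $-\frac{2k}n(\Delta+n)$. By the implicit function theorem, each $g$ near $\bar g$ in $H^{\ell+2}$ has a conformal metric $\hat g=e^{2v}g$ with
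$$P_k(\hat g)=1,\qquad\|v\|_{H^{\ell+2}}\le C\|P_k(g)-1\|_{H^\ell}.\tag{6.1}$$
The metric $\hat g$ is admissible because it is $C^2$-close to $\bar g$. It is smooth if $g$ is, by elliptic regularity. By (2.1) and (3.1),
$$s_{\hat g}=a^{-1}|S_{\hat g}|^2+O(|S_{\hat g}|^3),\qquad2(n-1)\big(V(\hat g)-\bar V\big)=\mathcal E(\hat g)-\mathcal E(\bar g)-\int s_{\hat g}\,dV_{\hat g}.\tag{6.2}$$

### Negative eigenvalues, and part 2

Let $h$ be a TT tensor with $Lh=-\beta h$, $\beta>0$ and $\|h\|=1$. Apply (6.1) to $g=\bar g+th$. The scalar curvature does not change to first order, so $v=O(t^2)$. Therefore
$$S_{\hat g}=-\tfrac\beta2th+O(t^2),\qquad\mathcal E(\hat g)-\mathcal E(\bar g)=\tfrac\beta4t^2+O(t^3).$$
By (6.2),
$$\int s_{\hat g}\,dV_{\hat g}=\frac{\beta^2}{4a}t^2+O(t^3),\qquad2(n-1)\big(V(\hat g)-\bar V\big)=\frac\beta4\Big(1-\frac\beta a\Big)t^2+O(t^3).$$
If $\beta<a$, then $V(\hat g)>\bar V$ for small $t\neq0$. This proves the first case of part 1.

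Now assume $(*_k)$. If $\rho>0$, take $\beta=b$. Then
$$\frac{\bar V-V(\hat g)}{\int s_{\hat g}\,dV_{\hat g}}\longrightarrow\frac{1-a/b}{2(n-1)}=\kappa_*\qquad(t\to0).$$
If $\rho=0$, use the metrics $(1-t)\bar g$ with $t\downarrow0$. For these, the same ratio tends to $1/(2(n-1))=\kappa_*$. In both cases $s\to0$ uniformly, so part 2 follows.

### Positive values of $F$

Suppose that $F$ takes positive values arbitrarily near $0$. We first claim that there are $z_i\to0$ with
$$F(z_i)>i\,|\nabla F(z_i)|^2.\tag{6.3}$$
If not, then $F\le C|\nabla F|^2$ near $0$ for some $C>0$. Start at a small $z$ with $F(z)>0$, and follow the vector field $\nabla F/|\nabla F|$ for time $|z|$. Along this curve $F$ stays positive and $(\sqrt F)'\ge1/(2\sqrt C)$. We reach a point of norm at most $2|z|$ where $F\ge|z|^2/(4C)$. For small $z$ this contradicts (3.3), and the claim follows.

Next we show that
$$\|S_{g_z}\|_{H^\ell}\le C|\nabla F(z)|.\tag{6.4}$$
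Since $\Pi G(g_z)=0$, we have $G(g_z)=\nabla F(z)+\mathcal L_X\bar g$ for some vector field $X$. The elliptic estimate for $X\mapsto\operatorname{div}_{\bar g}\mathcal L_X\bar g$, followed by the Bianchi identity for $g_z$, gives
$$\|\mathcal L_X\bar g\|_{H^\ell}\le C\|\operatorname{div}_{\bar g}G(g_z)\|_{H^{\ell-1}}\le C|z|\,\|G(g_z)\|_{H^\ell}.$$
Hence $\|G(g_z)\|_{H^\ell}\le C|\nabla F(z)|$ for small $z$. The algebraic map $S\mapsto S-\frac s2g$ is invertible because $n\ne2$, so (6.4) follows.

Apply (6.1) to $g_z$. By (6.4), both $v$ and $S_{\hat g}$ are $O(|\nabla F(z)|)$. Consequently $\mathcal E(\hat g)-\mathcal E(g_z)=O(|\nabla F(z)|^2)$. By (6.2),
$$2(n-1)\big(V(\hat g)-\bar V\big)=F(z)+O(|\nabla F(z)|^2).$$
By (6.3), this is positive at $z=z_i$ for large $i$.

Finally, shrink $\hat g$ slightly, so that $P_k>1$ and the volume still exceeds $\bar V$. Then approximate it in $H^{\ell+2}$ by a smooth metric. This completes the proof of part 1.

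### Part 3

We attach a small sphere to the unit sphere through a neck of Delaunay type. For $g=dr^2+\phi(r)^2g_{\mathbb S^{n-1}}$, put
$$x=\frac{1-\phi'^2}{\phi^2},\qquad y=-\frac{\phi''}\phi .$$
The eigenvalues of $2A_g$ are $x$, with multiplicity $n-1$, and $2y-x$. Hence
$$P_j=\tfrac1n\,x^{j-1}\big((n-2j)x+2jy\big),\qquad(\phi^nx^k)'=n\phi^{n-1}\phi'P_k.\tag{6.5}$$
Since $(n-2j)/j$ decreases in $j$, the conditions $x>0$ and $P_k>0$ imply $k$-admissibility.

Fix $d\in(0,1]$. For small $\eta>0$, define $Q>0$ by
$$Q(\phi)^k=(\phi/d)^{2k}+\big(1-(\eta/d)^{2k}\big)(\eta/\phi)^{n-2k}.$$
The function $Q^k$ is strictly convex, with $Q(\eta)=1$ and $Q'(\eta)<0$. The other solution $d_\eta$ of $Q=1$ satisfies $d_\eta<d$, and $d_\eta\to d$ as $\eta\to0$.

Solve $\phi''=-Q'(\phi)/2$ with $\phi(0)=\eta$ and $\phi'(0)=0$. Then $\phi'^2=1-Q(\phi)$, and $\phi$ increases to $d_\eta$ in finite time. On this piece $x>0$, and (6.5) gives $P_k=d^{-2k}\ge1$. Close the wide end with a round hemisphere of radius $d_\eta$, on which $P_k=d_\eta^{-2k}>1$.

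We now let $\eta\to0$. On $[\eta,2\eta]$ we have $1-Q\ge c(\phi/\eta-1)$, with $c>0$ independent of $\eta$. On $[2\eta,d/2]$ we have $Q^k\le3/4$. So for $2\eta\le\epsilon\le d/2$, the part of the neck where $\phi\le\epsilon$ has length $O(\epsilon)$. Away from $\phi=0$, the function $Q$ converges smoothly to $\phi^2/d^2$. It follows that the length of the capped profile tends to $\pi d$, and that the profile converges uniformly to $d\sin(r/d)$.

Join the pieces with $d=1$ and $d=\delta$ along their necks of common radius $\eta$. This gives a $C^{1,1}$, piecewise smooth metric on $\mathbb S^n$ with $x>0$ and $P_k\ge1$. Its volume tends to $(1+\delta^n)V(\mathbb S^n)$ as $\eta\to0$.

By (6.5), $P_k$ is affine in $\phi''$, with coefficients continuous in $(\phi,\phi')$. Mollifying $\phi$ near the three junctions therefore preserves $x>0$, and preserves $P_k\ge1$ up to an arbitrarily small error. A constant rescaling, arbitrarily close to $1$, removes that error.

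Let $\delta_i\to0$, and choose $\eta_i$ and the smoothing errors sufficiently small. We obtain smooth metrics $g_i\in\mathcal M_k$ with $V(g_i)>V(\mathbb S^n)$. Their profiles $\phi_i:[0,l_i]\to[0,\infty)$ satisfy $l_i\to\pi$, and $\phi_i(l_i\vartheta/\pi)\to\sin\vartheta$ uniformly on $[0,\pi]$. This gives Gromov–Hausdorff convergence to the round sphere.

In the polar coordinate $\vartheta$,
$$g_i=(l_i/\pi)^2d\vartheta^2+\phi_i(l_i\vartheta/\pi)^2g_{\mathbb S^{n-1}} .$$
Since $|\phi_i'|\le1$, we have $\phi_i(l_i\vartheta/\pi)\le\frac{l_i}2\sin\vartheta$. Thus the tensors $g_i$ are uniformly bounded, and they converge to the round metric away from the poles. By dominated convergence they converge in every $L^p$ with $p<\infty$. ∎

## 7. Proof of Corollary 3

Write $\bar g=g_1+g_2$, where $g_j$ has constant curvature $K_j>0$. The bundle of symmetric 2-tensors splits into parallel subbundles preserved by $L$: the lines $\mathbb Rg_1$ and $\mathbb Rg_2$, the trace-free tensors of each factor, and the mixed tensors.

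On the trace-free tensors of the $j$-th factor, $L=-\Delta+2K_j$ is positive. On mixed tensors, $L=-\Delta$. This is also positive, because the holonomy group $SO(n_1)\times SO(n_2)$ fixes no nonzero mixed tensor.

So a TT eigentensor with nonpositive eigenvalue has the form $\varphi_1g_1+\varphi_2g_2$. The trace condition says that $n_1\varphi_1+n_2\varphi_2=0$. The divergence condition says that $\varphi_j$ is constant along the $j$-th factor. Hence both functions are constant, and
$$\Sigma\cap(-\infty,0]=\{-2(n-1)\}.$$

The inequality $2(n-1)>a_k$ is equivalent to
$$4(k-1)>n-3+\frac1{n-1},$$
that is, to $n\le4k-2$. Equality $2(n-1)=a_k$ never occurs, since the right-hand side above is not an integer. The corollary now follows from Theorem 1 and part 1 of Theorem 2. ∎

## References

[ACS] M. Andrade, T. Cruz, A. Silva Santos, *On the $\sigma_2$-curvature and volume of compact manifolds*, arXiv:2111.08670.

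[Ba] R. Bamler, *A Ricci flow proof of a result by Gromov on lower bounds for scalar curvature*, Math. Res. Lett. 23 (2016).

[Be] A. Besse, *Einstein Manifolds*, Springer, 1987.

[BG] P. Burkhardt-Guim, *Pointwise lower scalar curvature bounds for $C^0$ metrics via regularizing Ricci flow*, Geom. Funct. Anal. 29 (2019).

[CNS] L. Caffarelli, L. Nirenberg, J. Spruck, *The Dirichlet problem for nonlinear second order elliptic equations III*, Acta Math. 155 (1985).

[CFHZ] J. Chen, Y. Fang, Y. He, J. Zhong, *Volume comparison theorem with respect to sigma-2 curvature*, arXiv:2111.09532.

[CSY] J. Chen, Y. Shan, Y. Ye, *Comparison of total $\sigma_k$-curvature*, arXiv:2505.23440.

[C1] T. Colding, *Shape of manifolds with positive Ricci curvature*, Invent. Math. 124 (1996).

[C2] T. Colding, *Ricci curvature and volume convergence*, Ann. of Math. 145 (1997).

[E] D. Ebin, *The manifold of Riemannian metrics*, Proc. Sympos. Pure Math. 15 (1970).

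[FY] X.-Q. Fan, C. Yu, *A note on the equality case of Bray's conjecture*, arXiv:2608.22182.

[GVW] P. Guan, J. Viaclovsky, G. Wang, *Some properties of the Schouten tensor and applications to conformal geometry*, Trans. Amer. Math. Soc. 355 (2003).

[GV] M. Gursky, J. Viaclovsky, *Volume comparison and the $\sigma_k$-Yamabe problem*, Adv. Math. 187 (2004).

[H] R. Hamilton, *Three-manifolds with positive Ricci curvature*, J. Differential Geom. 17 (1982).

[JLW] X. Jiang, M. Li, Z. Wang, *On the proof of Bray's conjecture*, arXiv:2608.20215.

[KL] H. Koch, T. Lamm, *Geometric flows with rough initial data*, Asian J. Math. 16 (2012).

[Ko] N. Koiso, *Einstein metrics and complex structures*, Invent. Math. 73 (1983).

[Kw] K.-K. Kwong, *An improved volume bound under Ricci and scalar curvature lower bounds*, arXiv:2608.19196.

[La] M. Lai, *A note on $\sigma_k$ maximal conformal volume*, arXiv:2610.33986.

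[MW] Y. Ma, B. Wang, *Ricci curvature integrals, local functionals, and the Ricci flow*, arXiv:2109.02449.

[P] G. Perelman, *The entropy formula for the Ricci flow and its geometric applications*, arXiv:math/0211159.

[Sh] W.-X. Shi, *Deforming the metric on complete Riemannian manifolds*, J. Differential Geom. 30 (1989).

[Si] M. Simon, *Deformation of $C^0$ Riemannian metrics in the direction of their Ricci curvature*, Comm. Anal. Geom. 10 (2002).

[TW] G. Tian, B. Wang, *On the structure of almost Einstein manifolds*, J. Amer. Math. Soc. 28 (2015).

[W] B. Wang, *The local entropy along Ricci flow, Part B: the pseudo-locality theorems*, arXiv:2010.09981.

[Wu] W. Wu, *Rigidity, sharp inequalities, and stability for $\sigma_2$-curvature by a reference curvature technique*, arXiv:2609.10523.

[Y] W. Yuan, *Volume comparison with respect to scalar curvature*, arXiv:1609.08849.
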